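\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{claim}[proposition]{Claim}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\bigl\lVert #1\bigr\rVert}
\newcommand{\dist}[1]{\lVert #1\rVert_{\mathbb T}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[A Short Proof of the Energy Estimate]
{A Short Proof of the Energy Estimate for the Hamming Slice}
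\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Additive energy, Hamming slices, sum-of-digits function,
Fourier moments, trigonometric products}
\subjclass[2020]{Primary 11B30; Secondary 11A63, 11B13, 11L03}

\begin{document}

\begin{abstract}
Let $N=2^n-1$, and let $S_w\subseteq\ZZ/N\ZZ$ consist of the residues with
exactly $w$ binary ones. Biswas, Hwang, Maji, Shkredov, and Ye proved, by a
spectral analysis of a carry automaton, that
\[
  E(S_w)=\frac{\abs{S_w}^4}{N}+O\left(N^3n^{-3}\right)
\]
uniformly in $w$, and that this error has optimal order. We prove the formula
from Parseval's identity, Minkowski's inequality, and two elementary
inequalities for a product of cosines. We also shorten the proof of
optimality. The same argument gives the sharp bound $O_p(n^{1-p})$ for the
$p$-th Fourier moment over the nonzero frequencies, for every $p>2$. The case
$p=3$ lowers the density threshold for asymptotically uniform triple sums from
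$n^{-3/5}$ to $n^{-2/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Must one follow the carries in order to count additive quadruples with
prescribed binary digit sums? We show that the count can be estimated, with
the optimal error, without them.

Exponential sums twisted by the digit sum factor into trigonometric products,
a fact exploited by Gel'fond~\cite{Gel68}. Integrating over the twist isolates
a single value of the digit sum. This is how Mauduit and
S\'ark\"ozy~\cite{MS97} and Fouvry and Mauduit~\cite{FM05} studied integers
with a prescribed digit sum. Sums of such integers also occur in cryptography,
when each share of an additively shared secret leaks its Hamming
weight~\cite{FMMOS24,BHMSY26b}.

We work in the setting of Biswas, Hwang, Maji, Shkredov, and
Ye~\cite{BHMSY26a}. Let $n\geq3$ be any integer, and put
\[
  N=2^n-1,\qquad R=\ZZ/N\ZZ,\qquad W=\{0,\ldots,n-1\}.
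\]
Represent residues by $0,\ldots,N-1$, and let $\wt(x)$ be the binary digit sum
of $x$. For $w\in W$, the \emph{Hamming slice} and its density are
\[
  S_w=\{x\in R\colon\wt(x)=w\},\qquad
  \delta_w=\frac{\abs{S_w}}N=\frac1N\binom nw .
\]
The \emph{additive energy} $E(S_w)$ counts the solutions of $a+b=c+d$ in
$S_w$. The main theorem of~\cite{BHMSY26a} is an asymptotic formula for it.
Our purpose is to give a short proof of that theorem, which is contained in
Sections~\ref{sec:gen} and~\ref{sec:energy}.

\subsection{Main results}
\label{sec:main-results}

Let $r_{A_1+\cdots+A_k}(x)$ be the number of ways to write
$x=x_1+\cdots+x_k$ with $x_j\in A_j$. The four theorems below are numbered as
in~\cite{BHMSY26a}, and each contains its counterpart there. We begin with the
two applications.

\begin{theorem}[Triple sums]\label{thm:triple}
Let $a_1,a_2,a_3\in R^\times$ and $w_1,w_2,w_3\in W$, and put
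$\Pi=\abs{S_{w_1}}\abs{S_{w_2}}\abs{S_{w_3}}$. Then every $x\in R$ satisfies
\[
  \abs{r_{a_1S_{w_1}+a_2S_{w_2}+a_3S_{w_3}}(x)-\frac{\Pi}N}
  \ll\min\left\{\left(\frac Nn\right)^2,\
     \left(\frac Nn\right)^{3/2}\Pi^{1/6}\right\}.
\]
Hence the count is $(1+o(1))\Pi/N$, uniformly in $x$, whenever
$\Pi/(Nn^{-2/3})^3\to\infty$.
\end{theorem}

The second bound in the minimum is the one proved in~\cite{BHMSY26a}. The
first improves the threshold $n^{-3/5}$ of that paper to $n^{-2/3}$. For
weights $n/2+O(\sqrt n)$, it reduces the relative error from $O(n^{-1/4})$ to
$O(n^{-1/2})$.

\begin{theorem}[Double sums]\label{thm:double}
Let $a_1,a_2\in R^\times$ and $w_1,w_2\in W$. Then
\[
  \abs{R\setminus(a_1S_{w_1}+a_2S_{w_2})}
  \ll N\min\left\{1,\frac{N^4n^{-3}}{\abs{S_{w_1}}^2\abs{S_{w_2}}^2}\right\}.
\]
Hence the sumset misses only $o(N)$ residues whenever
$\abs{S_{w_1}}\abs{S_{w_2}}/(Nn^{-3/4})^2\to\infty$.
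\end{theorem}

Both rest on the main theorem, which we state in terms of the coefficients
$\widehat{S_w}(t)=N^{-1}\sum_{x\in S_w}\exp(-2\pi ixt/N)$.

\begin{theorem}[Energy and moment estimates]\label{thm:energy}
For all real $p>2$ and all $w\in W$,
\[
  \sum_{t\neq0}\abs{\widehat{S_w}(t)}^p\ll_p n^{1-p}.
\]
The case $p=4$ says that, with an absolute implied constant,
\[
  E(S_w)=\frac1N\binom nw^4+O\left(N^3n^{-3}\right).
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:lower}
Fix $0<a<b$ and $p>2$. If $w\in W$ and
$a\sqrt n\leq\abs{w-n/2}\leq b\sqrt n$, then
\[
  \sum_{t\neq0}\abs{\widehat{S_w}(t)}^p\gg_{a,b,p}n^{1-p}.
\]
In particular, $E(S_w)-\abs{S_w}^4/N\asymp N^3n^{-3}$ when $n\geq5$ and
$w=\lfloor n/2+\sqrt n\rfloor$.
\end{theorem}

The range $p>2$ cannot be extended to $p=2$. The second moment equals
$\delta_w(1-\delta_w)$, which has order $n^{-1/2}$ for central weights.

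\subsection{Parseval Before and After Averaging}
\label{sec:context}

The simplest way to bound a fourth moment is to multiply the second moment by
the square of the largest term. For the slices in Theorem~\ref{thm:lower}, the
largest nontrivial coefficient has order $n^{-1}$. This method therefore gives
$n^{-5/2}$ and misses the truth by a factor $\sqrt n$. The corresponding
obstruction for triple sums is pointed out in~\cite[Section~1.2]{BHMSY26a}.

Our observation is that the same method is sharp if it is applied one step
earlier. The indicator of a slice is an average, with unimodular weights, of
functions $f_\theta$ that equal $\exp(2\pi i\theta\wt(x))$ for $x\neq0$. Most
of the second moment of a central slice comes from $\theta$ much larger than
$n^{-1/2}$. For those $\theta$, all coefficients of $f_\theta$ are very small,
so they hardly affect the fourth moment. Treating each $\theta$ separately,
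and averaging afterwards, takes advantage of this.

\subsection{Cosine Products and the Proof Overview}
\label{sec:overview}

Theorems~\ref{thm:triple} and~\ref{thm:double} follow from
Theorem~\ref{thm:energy} by the Fourier arguments of~\cite{BHMSY26a}. We
describe the other two proofs.

\para{The upper bound.}
Each coefficient of $f_\theta$ is, in absolute value, a product of $n$
cosines, up to a factor at most $2$. At a nonzero frequency, half of the
cosines supply a factor $O(\abs\theta+2^{-n/2})$, by the double-angle formula.
The other half supply a Gaussian factor, because two consecutive cosines cannot
both be near $\pm1$ unless $\theta$ is small. Together they give
\[
  \max_{t\neq0}\abs{\widehat{f_\theta}(t)}\ll n^{-1/2}\exp(-n\theta^2/16).
\]
Parseval bounds the second moment of $\widehat{f_\theta}$ by $2$. Its $\ell^4$
norm on the nonzero frequencies is thus $O(n^{-1/4}\exp(-n\theta^2/32))$, and
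integration over $\theta$ gives $O(n^{-3/4})$.

\para{The lower bound.}
As in~\cite{BHMSY26a}, it is enough to find one coefficient of size $n^{-1}$
and repeat it along the powers of $2$. We obtain this coefficient by
conditioning on the leading digit alone, using the standard coupling of two
adjacent slices. This replaces a truncation, a comparison with independent
digits, and a product estimate.

\para{Relation to other methods.}
The only earlier proof of the energy estimate known to us is that
of~\cite{BHMSY26a}. It bounds the energy by a coefficient of the trace of a
power of a $4\times4$ carry matrix in four variables. Near the origin, it
constructs the leading eigenvalue as an analytic function and proves a
fourth-order cancellation. Elsewhere, it obtains a spectral gap from the
equality case of the Frobenius--Wielandt theorem and compactness. None of
these steps is needed here.

Several of our ingredients are classical. The product formula and the
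integration over $\theta$ are those of~\cite{Gel68,MS97,FM05}. The pairing of
consecutive factors in Claim~\ref{clm:decay} is a standard device going back
to Gel'fond; see~\cite{FM05,MR10} for bounds of this kind and~\cite{DMR09} for
their use with a prescribed digit sum. Claim~\ref{clm:gain} is a perturbation
of the identity $2^m\sin v\prod_{j<m}\cos(2^jv)=\sin(2^mv)$. Combining a
supremum bound with Parseval is routine in the circle method.
Thomas~\cite{Tho25} applies it to the slices themselves, to count ternary
representations in $\ZZ$ with nearly average digit sums in bases $g\geq3$. What
we add is the use of this step inside the integral, together with a pointwise
bound that has both of the factors above.

The manuscript~\cite{BHMSY26b} proves leakage bounds for three or more shares
and moduli near $2^n$. Only its abstract was available to us, so we claim no
priority over it for the pointwise bound or the moments with $p\neq4$.

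\para{Organization.}
Notation is fixed in Section~\ref{sec:prelims}, and the applications are
derived in Sections~\ref{sec:triple} and~\ref{sec:double}.
Sections~\ref{sec:gen} and~\ref{sec:energy} prove Theorem~\ref{thm:energy}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsection{AI Disclosure}

This paper, including its proofs, was written by Claude, an AI system. It has
not been refereed or formally verified.

\section{Notation and Conventions}
\label{sec:prelims}

Write $\e(u)=\exp(2\pi iu)$, and let $\dist u$ be the distance from $u\in\RR$
to $\ZZ$. Constants implied by $\ll$, $\gg$, $\asymp$, and $O$ depend only on
the parameters shown as subscripts. For $f\colon R\to\mathbb C$, the Fourier
transform and Parseval's identity are
\[
  \widehat f(t)=\frac1N\sum_{x\in R}f(x)\,\e(-xt/N),\qquad
  \sum_{t\in R}\abs{\widehat f(t)}^2=\frac1N\sum_{x\in R}\abs{f(x)}^2 .
\]
Sets are identified with their indicator functions. \emph{All $\ell^p$ norms
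omit the zero frequency:}
\[
  \norm F_p=\Bigl(\sum_{t\neq0}\abs{F(t)}^p\Bigr)^{1/p},\qquad
  \norm F_\infty=\max_{t\neq0}\abs{F(t)}.
\]
These norms are unchanged by the substitution $t\mapsto at$ with
$a\in R^\times$. For units $a_1,\ldots,a_k$, orthogonality gives
\begin{equation}\label{eq:rep}
  r_{a_1S_{w_1}+\cdots+a_kS_{w_k}}(x)
  =\frac1N\prod_{j=1}^k\abs{S_{w_j}}
   +N^{k-1}\sum_{t\neq0}\e(xt/N)\prod_{j=1}^k\widehat{S_{w_j}}(a_jt).
\end{equation}
Since $E(S_w)=\sum_xr_{S_w+S_w}(x)^2$, Parseval yields
\begin{equation}\label{eq:energy}
  E(S_w)=\frac{\abs{S_w}^4}N+N^3\norm{\widehat{S_w}}_4^4 .
\end{equation}

\section{Representation Counts for Triple Sums}
\label{sec:triple}

We deduce Theorem~\ref{thm:triple} from Theorem~\ref{thm:energy}.
By~\eqref{eq:rep} and H\"older's inequality, the error to be estimated is at
most $N^2\prod_{j=1}^3\norm{\widehat{S_{w_j}}}_3$. The case $p=3$ of
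Theorem~\ref{thm:energy} gives $\norm{\widehat{S_w}}_3^3\ll n^{-2}$.
Cauchy--Schwarz, Parseval, and the case $p=4$ give
\[
  \norm{\widehat{S_w}}_3^3
  \leq\norm{\widehat{S_w}}_2\norm{\widehat{S_w}}_4^2
  \ll\delta_w^{1/2}n^{-3/2}.
\]
These two estimates yield the two bounds in the theorem. The first bound is
$o(\Pi/N)$ when $\Pi/(N^3n^{-2})\to\infty$. \qed

\section{Support of Double Sums}
\label{sec:double}

We deduce Theorem~\ref{thm:double} from Theorem~\ref{thm:energy}. Put
$r=r_{a_1S_{w_1}+a_2S_{w_2}}$ and $\mu=\abs{S_{w_1}}\abs{S_{w_2}}/N$.
By~\eqref{eq:rep}, Parseval, and Cauchy--Schwarz,
\[
  \sum_{x\in R}(r(x)-\mu)^2
  =N^3\sum_{t\neq0}\abs{\widehat{S_{w_1}}(a_1t)\widehat{S_{w_2}}(a_2t)}^2
  \leq N^3\norm{\widehat{S_{w_1}}}_4^2\norm{\widehat{S_{w_2}}}_4^2
  \ll N^3n^{-3}.
\]
Each residue outside the sumset contributes $\mu^2$ to the left side. There
are therefore $O(N^3n^{-3}\mu^{-2})$ such residues, and trivially at most
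$N$. \qed

\section{Generating Function for the Hamming Weight}
\label{sec:gen}

For $\abs\theta\leq1/2$, define $f_\theta\colon R\to\mathbb C$ by
\[
  f_\theta(x)=\e(\theta\wt(x))\quad(x\neq0),\qquad
  f_\theta(0)=1+\e(n\theta).
\]
The value at $0$ accounts for both strings $0\cdots0$ and $1\cdots1$. For
$y\in\RR$ and integers $m\geq0$, put
\[
  P_m(y)=\prod_{j=0}^{m-1}\abs{\cos\pi(\theta-2^jy)},
\]
where the dependence on $\theta$ is suppressed. Note that $P_m$ has period
$1$, that $0\leq P_m\leq1$, and that
\begin{equation}\label{eq:split}
  P_{m+k}(y)=P_m(y)\,P_k(2^my).
\end{equation}

\begin{proposition}\label{prop:gen}
For $w\in W$, $t\in R$, and $\abs\theta\leq1/2$,
\[
  \widehat{S_w}(t)=\int_{-1/2}^{1/2}\widehat{f_\theta}(t)\,\e(-w\theta)\dd\theta,
  \qquad
  \norm{\widehat{f_\theta}}_2^2\leq2,
  \qquad
  \abs{\widehat{f_\theta}(t)}\leq2P_n(t/N).
\]
\end{proposition}

\begin{proof}
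Since $w\neq n$, orthogonality gives
$1_{S_w}(x)=\int_{-1/2}^{1/2}f_\theta(x)\,\e(-w\theta)\dd\theta$, which implies
the first assertion. The second is Parseval's identity, as
$\sum_x\abs{f_\theta(x)}^2\leq N+3\leq2N$. For the third, summing over all
$n$-digit strings gives
\[
  \widehat{f_\theta}(t)=\frac1N\prod_{j=0}^{n-1}\bigl(1+\e(\theta-2^jt/N)\bigr).
\]
Now use $\abs{1+\e(u)}=2\abs{\cos\pi u}$ and $2^n\leq2N$.
\end{proof}

\section{Estimation of the Energy}
\label{sec:energy}

The proof of Theorem~\ref{thm:energy} needs one pointwise estimate.

\begin{claim}\label{clm:point}
For $t\in R\setminus\{0\}$ and $\abs\theta\leq1/2$,
\[
  P_n(t/N)\ll n^{-1/2}\exp(-n\theta^2/16).
\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Put $\gamma=1-2/p>0$. Proposition~\ref{prop:gen} and Claim~\ref{clm:point} give
\[
  \norm{\widehat{f_\theta}}_p
  \leq\norm{\widehat{f_\theta}}_\infty^{\gamma}\norm{\widehat{f_\theta}}_2^{2/p}
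  \ll n^{-\gamma/2}\exp(-\gamma n\theta^2/16).
\]
By Minkowski's integral inequality,
\[
  \norm{\widehat{S_w}}_p
  \leq\int_{-1/2}^{1/2}\norm{\widehat{f_\theta}}_p\dd\theta
  \ll_p n^{-\gamma/2}\cdot n^{-1/2}=n^{1/p-1}.
\]
Taking $p$-th powers proves the moment bound. The energy formula follows
from~\eqref{eq:energy}.
\end{proof}

\subsection{Two Inequalities for the Cosine Product}

Both inequalities hold for every $y\in\RR$ and $\abs\theta\leq1/2$.

\begin{claim}\label{clm:gain}
For every integer $m\geq0$, we have
$\abs{\sin\pi y}\,P_m(y)\leq2^{-m}+2\pi\abs\theta$.
\end{claim}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Since
$\abs{\cos\pi(\theta-y)}\leq\abs{\cos\pi y}+\pi\abs\theta$,
\[
  \abs{\sin\pi y}\abs{\cos\pi(\theta-y)}
  \leq\tfrac12\abs{\sin2\pi y}+\pi\abs\theta .
\]
Multiply by $P_{m-1}(2y)\leq1$ and apply the induction hypothesis at $2y$:
\[
  \abs{\sin\pi y}\,P_m(y)
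  \leq\tfrac12\left(2^{1-m}+2\pi\abs\theta\right)+\pi\abs\theta
  =2^{-m}+2\pi\abs\theta .\qedhere
\]
\end{proof}

\begin{claim}\label{clm:decay}
For every integer $k\geq0$, we have $P_{2k}(y)\leq\exp(-k\theta^2/2)$.
\end{claim}

\begin{proof}
Since $\theta=2(\theta-y)-(\theta-2y)$, at least one of $\dist{\theta-y}$ and
$\dist{\theta-2y}$ is at least $\abs\theta/3$. The standard inequality
$\abs{\cos\pi u}\leq\exp(-\pi^2\dist u^2/2)$ then gives
\[
  P_2(y)\leq\exp(-\pi^2\theta^2/18)\leq\exp(-\theta^2/2).
\]
The general case follows from~\eqref{eq:split}.
\end{proof}

\subsection{Proof of Claim~\ref{clm:point}}

As $2^n\equiv1\pmod N$, replacing $t$ by $2t$ only permutes the factors of
$P_n(t/N)$. Doubling a number $y$ with $0<\dist y<1/4$ doubles $\dist y$. After
finitely many such replacements, we may therefore assume that $y=t/N$ satisfies
$\dist y\geq1/4$, so that $\abs{\sin\pi y}\geq1/\sqrt2$.

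Let $k=\lfloor n/4\rfloor$ and $m=n-2k\geq n/2$. By~\eqref{eq:split} and
Claims~\ref{clm:gain} and~\ref{clm:decay},
\[
  P_n(y)=P_m(y)\,P_{2k}(2^my)
  \ll\left(2^{-n/2}+\abs\theta\right)\exp(-n\theta^2/8),
\]
where we used $k>n/4-1$ and $\abs\theta\leq1/2$. Finally, both $2^{-n/2}$ and
$\abs\theta$ are $\ll n^{-1/2}\exp(n\theta^2/16)$. \qed

\section{Tightness of the Moment Bounds}
\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Its last assertion follows from the first
with $(a,b,p)=(1/2,1,4)$, together with Theorem~\ref{thm:energy}
and~\eqref{eq:energy}. Each slice is a nonempty proper subset of $R$, so the
moment in question is positive. We may thus assume that $n$ is large in terms
of $a$ and $b$. In particular, $1\leq w\leq n-2$.

Multiplication by $2$ rotates the binary digits and preserves $S_w$. Hence the
$n$ distinct nonzero frequencies $1,2,\ldots,2^{n-1}$ have the same Fourier
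coefficient, and it suffices to show that
$\lvert\widehat{S_w}(1)\rvert\gg_{a,b}n^{-1}$. Let $X$ be uniform on $S_w$, and
put $\varphi(x)=\sin(2\pi x/N)$ for real $x$. Taking imaginary parts,
\[
  \abs{\widehat{S_w}(1)}\geq\delta_w\abs{\EE\varphi(X)} .
\]
Stirling's formula gives $\delta_w\gg_bn^{-1/2}$ for
$\abs{w-n/2}\leq b\sqrt n$. The next claim therefore finishes the proof.

\begin{claim}\label{clm:sine}
For $n$ large in terms of $a$ and $b$, we have
$\abs{\EE\varphi(X)}\gg_an^{-1/2}$.
\end{claim}

\begin{proof}
Let $Y$ be uniform among the integers in $[0,2^{n-1})$ of weight $w$. Obtain
$Y'$ by changing a uniformly chosen one of $Y$ to a zero. By symmetry, $Y'$ is
uniform among the integers in $[0,2^{n-1})$ of weight $w-1$, and the changed
position is uniform on $\{0,\ldots,n-2\}$. Thus $Y-Y'\geq1$ and
\[
  \EE(Y-Y')=\frac{2^{n-1}-1}{n-1}<\frac N{2(n-1)} .
\]

The leading digit of $X$ is $1$ with probability $q=w/n$. Given that this digit
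is $0$ or $1$, the law of $X$ is that of $Y$ or $2^{n-1}+Y'$, respectively.
Since $2^{n-1}=N/2+1/2$ and $\varphi$ is $(2\pi/N)$-Lipschitz,
\begin{equation}\label{eq:sine}
  \EE\varphi(X)=(1-q)\,\EE\varphi(Y)-q\,\EE\varphi\left(Y'+\tfrac12\right)
  =(1-2q)\,\EE\varphi(Y)+O(n^{-1}).
\end{equation}

We always have $0\leq Y<N/2$, so $\varphi(Y)\geq0$. If the digits of $Y$ in
positions $n-2$ and $n-3$ differ, then $1/8\leq Y/N\leq3/8$ and
$\varphi(Y)\geq1/\sqrt2$. This event has probability
\[
  \frac{2w(n-1-w)}{(n-1)(n-2)}=\frac12+O_b(n^{-1}).
\]
Hence $\EE\varphi(Y)\geq1/3$ for large $n$. As $\abs{1-2q}\geq2an^{-1/2}$, the
claim follows from~\eqref{eq:sine}.
\end{proof}

\end{document}
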